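\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Uq}{\mathrm U_q(\widehat{\mathfrak{gl}}_{M|N})}
\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sH}{\mathsf H}
\newcommand{\sC}{\mathsf C}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sR}{\mathsf R}
\newcommand{\tY}{\widetilde Y}
\newcommand{\Q}{\mathbb Q}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
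\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The center of the quantum affine superalgebra]{The center of the quantum affine superalgebra $\Uq$ at generic $q$ and at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC (2010): Primary: 17B37; Secondary: 81R50.}

\begin{abstract}
We determine the center of $\Uq$ for all $M$ and $N$, all parity sequences, all levels and every $q$ with $q^2\ne1$. If $q$ is not a root of unity, the whole center comes from the quantum Berezinian, and for $M=N$ only its constant term survives at a generic level. If $q$ is a root of unity of any order, further central elements come from a Frobenius matrix supported on the even blocks, and we give an explicit basis of the center. We also prove the Liouville formula in this generality.
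\end{abstract}

\maketitle

\section{Introduction}

The center of the super Yangian $\mathrm Y(\gl_{M|N})$ is governed by one series. Nazarov \cite{Na,Na2} constructed the quantum Berezinian, showed that its coefficients are central, and linked it to a second central series by a Liouville formula. Gow \cite{G} proved that these coefficients generate the center. There are analogues for arbitrary parity sequences \cite{CH1} and for the double Yangian \cite{BK}. In positive characteristic the center also contains the $p$-th powers of the even root vectors \cite{BT,CH2}.

For the quantum affine superalgebra $\Uq$, Jing, Li and Zhang \cite{JLZ} defined the quantum Berezinian and proved its centrality and a Liouville formula. They assume that $M\ne N$, that the parity is standard and that $q$ is generic. At level zero and over $\mathbb C(q)$, centrality for every parity sequence appears in the work of Leung and Tsymbaliuk \cite{LT}. The Berezinian is also used in \cite{XLZ,Tr} to compare the $\gl$ and $\mathfrak{sl}$ versions of the algebra. These results produce central elements; to our knowledge it has not been decided whether there are others. At roots of unity of odd order, the center in the non-super case was described by Beck and Kac \cite{BKa} and Damiani \cite{Da}, and central elements in the $R$-matrix presentation were found by Tarasov \cite{Ta}.

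In this paper we compute the whole center. Let $\kk$ be a field of characteristic zero and let $q,\gamma\in\kk^\times$ with $q^2\ne1$. Let $\ell\in\{2,3,\dots,\infty\}$ be the multiplicative order of $q^2$. Put $n=M+N$, fix any parity sequence $\bar1,\dots,\bar n$ with $M$ zeros, and set $d_i=(-1)^{\bar i}$, $q_i=q^{d_i}$. We write $U$ for $\Uq$ at the level $q^c=\gamma$, with the $R$-matrix normalized by an arbitrary series $g(x)=\exp\sum_{r\ge1}g_rx^r$; see Definition \ref{def:U}. For $q^2=-1$ the definition includes the usual requirement that odd root vectors square to zero.

The Gauss decomposition of the generator matrices $L^\pm(z)$ gives series $e^\pm_{ij}(z)$, $f^\pm_{ji}(z)$ for $i<j$, whose nonzero coefficients we call \emph{root vectors}, and diagonal series
\[
h_i^\pm(z)=K_i^{\pm1}\exp\sum_{r\ge1}h_{i,\pm r}z^{\mp r}.
\]
Put $\zeta_i=q^{2(d_1+\dots+d_{i-1})+d_i-1}$. The \emph{quantum Berezinian} is
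\begin{equation}\label{ber}
B^\pm(z)=\prod_{i=1}^n h_i^\pm(z\zeta_i)^{d_i}=b^{\pm1}\exp\sum_{r\ge1}\beta_{\pm r}z^{\mp r},
\end{equation}
so that $b=\prod_iK_i^{d_i}$ and $\beta_r=\sum_id_i\zeta_i^{-r}h_{i,r}$. For the standard parity this is the series of \cite{JLZ}, by the quasideterminant decomposition in \cite[Section 4]{JLZ}. For $r\ge1$ put
\begin{equation}\label{cr}
c_r=g_r\,\frac{1-q^{2r(N-M)}}{1-q^{-2r}}+\frac{q^{2r(N-M)}(q^{2r}-1)}{r},
\end{equation}
where the first fraction is read as a Laurent polynomial in $q$. For $r\ne0$ let $\sH_r$ be the span of $h_{1,r},\dots,h_{n,r}$, and define
\[
\sZ_r=\begin{cases}
\kk\beta_r&\text{if }q^{2r}\ne1\text{ and }c_{|r|}(\gamma^{2r}-1)=0,\\
0&\text{if }q^{2r}\ne1\text{ and }c_{|r|}(\gamma^{2r}-1)\ne0,\\
\sH_r&\text{if }q^{2r}=1\text{ and }g_{|r|}(\gamma^{2r}-1)=0,\\
\sum_{i<n}\kk(h_{i,r}-h_{i+1,r})&\text{if }q^{2r}=1\text{ and }g_{|r|}(\gamma^{2r}-1)\ne0.
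\end{cases}
\]

A \emph{Frobenius monomial} is a finite product $K_1^{\nu_1}\cdots K_n^{\nu_n}\prod_xx^{\ell m_x}$, where $\nu_i\in\mathbb Z$, $m_x\ge0$, and $x$ runs over the even root vectors in a fixed order. If $\ell=\infty$, only the $K_i$ occur. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\mathbb Z^n$. We give $K_i$ and the coefficients of $e_{ij}^\pm(z)$ and $f_{ji}^\pm(z)$ the \emph{biweights}
\[
(\varepsilon_i,\varepsilon_i),\qquad \pm(0,\varepsilon_j-\varepsilon_i),\qquad \pm(\varepsilon_j-\varepsilon_i,0),
\]
respectively. A Frobenius monomial of total biweight $(\lambda,\mu)$ is \emph{balanced} if
\[
q_1^{\lambda_1}=\dots=q_n^{\lambda_n}=q_1^{\mu_1}=\dots=q_n^{\mu_n}.
\]

\begin{thm}\label{thm:main}
The center of $U$ has a basis consisting of the products $u\varphi$, where $u$ is a balanced Frobenius monomial and $\varphi$ is a monomial in a fixed basis of $\bigoplus_{r\ne0}\sZ_r$. The ordinary center and the graded center coincide.
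\end{thm}

Suppose that $q$ is not a root of unity. If $M\ne N$, exactly one series $g$ makes all $c_r$ vanish. This is the \emph{crossing symmetric} normalization used in \cite{JLZ}; see Remark \ref{rem:norm}.

\begin{cor}\label{cor:generic}
Let $q$ not be a root of unity.
\begin{enumerate}
\item If $M\ne N$ and $g$ is crossing symmetric, or if $\gamma^2=1$, then the center of $U$ is generated by the coefficients of $B^+(z)$ and $B^-(z)$. The only relation among them is that the two constant terms are mutually inverse.
\item If $M=N$, then for every $g$ the center is $\kk[b^{\pm1}]\ot\kk[\beta_r:\gamma^{2r}=1]$. In particular, no normalization makes the Berezinian central unless $\gamma^2=1$.
\end{enumerate}
\end{cor}

For $\ell<\infty$ define the \emph{Frobenius matrices} $\cL^\pm(z)$ by
\begin{equation}\label{frob}
\cL^\pm_{ij}(z)=\begin{cases}l^\pm_{ij}(z)\,l^\pm_{ij}(zq^2)\cdots l^\pm_{ij}(zq^{2\ell-2})&\text{if }\bar i=\bar j,\\0&\text{if }\bar i\ne\bar j.\end{cases}
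\end{equation}

\begin{cor}\label{cor:odd}
Let $q$ have odd order $\ell$. Then the center of $U$ is the polynomial algebra on the $\ell$-th powers of the even root vectors and a basis of $\bigoplus_r\sZ_r$, over the group algebra of $\langle b,K_1^\ell,\dots,K_n^\ell\rangle$. If $\gamma^2=1$, it is generated by the coefficients of $B^\pm(z)$ and $\cL^\pm(z)$.
\end{cor}

Our method also gives the Liouville formula without the restrictions of \cite{JLZ}. Let $st$ denote the supertransposition.

\begin{thm}\label{thm:liou}
Put $\kappa=q^{2N-2M}$ and $\Gamma=\diag(\zeta_1^{-1},\dots,\zeta_n^{-1})$. Then
\[
L^\pm(z\kappa)^{st}\,\Gamma\,\big(L^\pm(z)^{-1}\big)^{st}=B^\pm(z\kappa)\,B^\pm(z\kappa q^2)^{-1}\,\Gamma .
\]
\end{thm}

Section 2 proves a PBW theorem valid for all $q$. Section 3 constructs the central elements, and Section 4 shows that there are no others. We remark that $U$ is not completed here. Its completion at the critical level contains the Sugawara operators of \cite{JLZ2}, and we do not study the center of that completion.

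\section{Quantum affine superalgebra $\Uq$}

Let $V$ be a superspace with basis $v_1,\dots,v_n$, where $v_i$ has parity $\bar i$. All tensor products are graded. Our matrices are even elements of algebras $A\ot(\End V)^{\ot k}$, so matrix identities carry no signs. Signs appear on passing to entries, and we write $\pm$ when their value does not matter. Put
\[
\hbar=q-q^{-1},\qquad \tau_i=d_iq_i,\qquad P=\sum_{i,j}d_jE_{ij}\ot E_{ji},\qquad \Pi_{ij}=E_{ii}\ot E_{jj},
\]
so that $\tau_i-\tau_i^{-1}=\hbar$. The $R$-matrix is $R=R_q(z,w)=P\check R(z,w)$, where
\begin{equation}\label{R}
\check R(z,w)=(z-w)T+w\hbar,\qquad T=\sum_i\tau_i\Pi_{ii}+P\sum_{i\ne j}\Pi_{ij}+\hbar\sum_{i>j}\Pi_{ij}.
\end{equation}
This is the Perk--Schultz matrix used in \cite{JLZ,LT}. It satisfies the Yang--Baxter equation $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$. With $E_{ij}^{st}=(-1)^{\bar j(\bar i+\bar j)}E_{ji}$ and $\psi(x)=(1-q^2x)(1-q^{-2}x)(1-x)^{-2}$, we also have
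\begin{equation}\label{Rprop}
\begin{gathered}
R_q(z,w)R_{q^{-1}}(z,w)=(z-w)^2\psi(w/z),\\
R(z,w)^{st_1st_2}=R_{21}(z,w)=-R_{q^{-1}}(w,z).
\end{gathered}
\end{equation}
Set $\sR(z,w)=g(w/z)R(z,w)/(z-w)$, expanded in powers of $w/z$.

\begin{defin}\label{def:U}
The $q$-Yangian $Y^\pm$ is generated by the coefficients of $L^\pm(z)=\sum_{i,j}l_{ij}^\pm(z)\ot E_{ij}$, where $l_{ij}^\pm(z)=\sum_{r\ge0}l_{ij}^{\pm(r)}z^{\mp r}$, and by the inverses of the $l_{ii}^{\pm(0)}$. The relations are $l_{ji}^{+(0)}=0$, respectively $l_{ij}^{-(0)}=0$, for $i<j$, and
\begin{equation}\label{RLL}
R(z,w)L_1^\pm(z)L_2^\pm(w)=L_2^\pm(w)L_1^\pm(z)R(z,w).
\end{equation}
The Gauss decomposition is
\[
L^\pm=\Big(1+\sum_{i<j}f^\pm_{ji}\ot E_{ji}\Big)\Big(\sum_ih_i^\pm\ot E_{ii}\Big)\Big(1+\sum_{i<j}e^\pm_{ij}\ot E_{ij}\Big).
\]
If $q^2=-1$, we also require the odd root vectors to square to zero; for other $q$ this follows from \eqref{RLL}. The superalgebra $U$ is generated by $Y^+$ and $Y^-$ subject to $K_i:=l_{ii}^{+(0)}=(l_{ii}^{-(0)})^{-1}$ and
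\begin{equation}\label{cross}
\sR(z\gamma,w)L_1^+(z)L_2^-(w)=L_2^-(w)L_1^+(z)\sR(z\gamma^{-1},w).
\end{equation}
\end{defin}

\begin{remark}\label{rem:norm}
We expand in $w/z$ because the coefficients of \eqref{cross} are then finite sums. Written for the total scalar factor in this variable, the functional equation that fixes the normalization in \cite{JLZ} reads $g(xq^{2M-2N})=g(x)\psi(x)$. If $q$ is not a root of unity, taking logarithms shows that it is equivalent to $c_r=0$ for all $r$.
\end{remark}

The algebra $Y^\pm$ is graded by \emph{degree}, with $\deg l_{ij}^{\pm(r)}=nr\pm(j-i)$, and we write $Y_k^\pm$ for its components. It is also graded by biweight, where $l_{ij}^\pm(z)$ has biweight $\pm(\varepsilon_i,\varepsilon_j)$. This agrees with the introduction, and $h_{i,r}$ has biweight zero. The algebra $U$ is $\mathbb Z$-graded, with $Y_k^\pm$ in degree $\pm k$. The defining relations give
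\begin{equation}\label{K}
K_i\,l_{km}^\pm(w)=q_k^{-\delta_{ik}}q_m^{\delta_{im}}\,l_{km}^\pm(w)K_i .
\end{equation}

\begin{lem}\label{lem:theta}
Let $U'$ be the algebra with parameters $q^{-1}$, $\gamma^{-1}$ and $g'=(g\psi)^{-1}$. There is an anti-isomorphism of superalgebras $\theta:U\to U'$ with $(\theta\ot st)L^\pm(z)=L^\mp(z^{-1})$. It sends $h_i^\pm(z)$ to $h_i^\mp(z^{-1})$ and $B^\pm(z)$ to $B^\mp(z^{-1})$. Up to signs it sends $e^\pm_{ij}(z)$ to $f^\mp_{ji}(z^{-1})$ and $f^\pm_{ji}(z)$ to $e^\mp_{ij}(z^{-1})$. The constants \eqref{cr} of $U'$ are $c_r'=-q^{2r(M-N-1)}c_r$, and $g_r'=-g_r$ if $q^{2r}=1$.
\end{lem}

\begin{proof}
Apply $\theta\ot st\ot st$ to the relations and use \eqref{Rprop}. Then \eqref{RLL} becomes \eqref{RLL} for $q^{-1}$. After the two tensor legs are exchanged, \eqref{cross} becomes \eqref{cross} for $\gamma^{-1}$ and $\sR^{-1}$, which is the normalized $R$-matrix of $U'$. The Gauss decomposition is unique, which gives the images of its entries. Finally $g_r'=-g_r+(q^r-q^{-r})^2/r$, and we substitute this in \eqref{cr}.
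\end{proof}

By this lemma it suffices to study $Y=Y^+$, and we drop the superscript $+$. Let $u=E_{ii}L$, $u'=LE_{ii}$ and $\tau=\tau_i$. Multiplying \eqref{RLL} by $P$ and by $\Pi_{ii}$ gives
\begin{align}
(z\tau-w\tau^{-1})\,u_1(z)u_2(w)&=u_1(w)u_2(z)\check R(z,w),\label{row}\\
\check R(z,w)\,u_1'(z)u_2'(w)&=(z\tau-w\tau^{-1})\,u_1'(w)u_2'(z).\label{col}
\end{align}
Note that $\check R(z,z\tau^2)=z(1-\tau^2)(T-\tau)$. By \eqref{row}, the coefficients of $l_{ij}(z)$ commute with each other if $\bar i=\bar j$.

Write $V=V_1\oplus V'$, where $V_1=\kk v_1$ and $V'$ is spanned by the other $v_i$. In block form,
\[
L=\begin{pmatrix}a&ae\\fa&D+fae\end{pmatrix},\qquad
L^{-1}=\begin{pmatrix}a^{-1}+eD^{-1}f&-eD^{-1}\\-D^{-1}f&D^{-1}\end{pmatrix}.
\]
Here $a=h_1$, the row $e(z)=\sum_{s\ge0}e^{(s)}z^{-s}$ has entries $e_{1j}(z)$, and the column $f(z)=\sum_{s\ge1}f^{(s)}z^{-s}$ has entries $f_{j1}(z)$. The other Gauss generators are those of $D(z)$. Let $\sigma$ be the shift $e^{(s)}\mapsto e^{(s+1)}$, $f^{(s)}\mapsto f^{(s+1)}$; fractions are expanded in powers of $\sigma$. The following relations are of Ding--Frenkel type \cite{DF,XLZ}. We derive them because we need them for all $q$.

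\begin{lem}\label{lem:rel}
The matrix $D(z)$ satisfies \eqref{RLL} for $V'$. For each $k$, the Gauss generators with indices $\le k$ supercommute with those with indices $>k$. Moreover, with $\tau=\tau_1$,
\begin{gather}
a(z)^{-1}e^{(s)}a(z)=\frac{q_1z-q_1^{-1}\sigma}{z-\sigma}e^{(s)},\qquad
a(z)f^{(s)}a(z)^{-1}=\frac{q_1z-q_1^{-1}\sigma}{z-\sigma}f^{(s)},\label{ae}\\
\begin{aligned}
D_2(w)^{-1}e_1^{(s)}D_2(w)&=e_1^{(s)}PT-\frac{\hbar w}{w-\sigma}e_1^{(s)}P,\\
D_2(w)f_1^{(s)}D_2(w)^{-1}&=PTf_1^{(s)}-\frac{\hbar w}{w-\sigma}Pf_1^{(s)},
\end{aligned}\label{De}\\
(z-w)[e_1(z),f_2(w)]=z\hbar\big(D_2(w)a(w)^{-1}-D_2(z)a(z)^{-1}\big)P,\label{ef}\\
\begin{aligned}
e_1^{(s)}e_2^{(r)}T-\tau e_1^{(r)}e_2^{(s)}&=-\hbar\sum_{k=s+1}^re_1^{(k)}e_2^{(r+s-k)},\\
Tf_1^{(r)}f_2^{(s)}-\tau f_1^{(s)}f_2^{(r)}&=-\hbar\sum_{k=s+1}^rf_1^{(r+s-k)}f_2^{(k)},
\end{aligned}\qquad r\ge s.\label{ee}
\end{gather}
\end{lem}

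\begin{proof}
The relation $RL_2(w)^{-1}L_1(z)^{-1}=L_1(z)^{-1}L_2(w)^{-1}R$ restricts to $V'\ot V'$, which gives the first claim. We also have
\begin{equation}\label{LRL}
L_2(w)^{-1}RL_1(z)=L_1(z)RL_2(w)^{-1}.
\end{equation}
Let $p$ project onto the span of $v_1,\dots,v_k$ and put $p'=1-p$. Then $p_1Rp_2'=p_2'Rp_1=(z-w)p_1p_2'$. Multiplying \eqref{LRL} by $p_1p_2'$ on both sides, we see that $(pL(z)p)_1$ commutes with $(p'L(w)^{-1}p')_2$. The two families of Gauss generators are expressed through these two blocks, so the second claim follows.

Take $i=1$. The block of \eqref{row} on $V_1\ot V'$ and the block of \eqref{col} with values in $V'\ot V_1$ give
\begin{equation}\label{ae2}
\begin{aligned}
(z-w)a(z)^{-1}e(w)a(z)&=(zq_1-wq_1^{-1})e(w)-w(q_1-q_1^{-1})e(z),\\
(z-w)a(z)f(w)a(z)^{-1}&=(zq_1-wq_1^{-1})f(w)-z(q_1-q_1^{-1})f(z).
\end{aligned}
\end{equation}
The blocks $V'\ot V'\to V_1\ot V'$ and $V_1\ot V'\to V'\ot V'$ of \eqref{LRL} give
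\begin{equation}\label{De2}
\begin{aligned}
(z-w)D_2(w)^{-1}e_1(z)D_2(w)&=e_1(z)R(z,w)-z\hbar\, e_1(w)P,\\
(z-w)D_2(w)f_1(z)D_2(w)^{-1}&=R(z,w)f_1(z)-w\hbar\, Pf_1(w).
\end{aligned}
\end{equation}
Dividing by $z-w$ and taking coefficients, we obtain \eqref{ae} and \eqref{De}. The block $V'\ot V_1\to V_1\ot V'$ of \eqref{LRL}, simplified by the first line of \eqref{De2}, is
\begin{multline*}
(z-w)a(z)e_1(z)f_2(w)-(zq_1-wq_1^{-1})f_2(w)a(z)e_1(z)\\
=z\hbar\big(D(w)a(z)a(w)^{-1}-D(z)-f(z)a(z)e(z)\big)_2P.
\end{multline*}
Here $e_2(z)P=d_1e_1(z)$, so the second line of \eqref{ae2} turns this into \eqref{ef}.

Finally, take the block of \eqref{row} on $V'\ot V'$ and move $a(z)$, $a(w)$ to the left by \eqref{ae2}:
\begin{multline*}
(z\tau-w\tau^{-1})\big((w\tau-z\tau^{-1})e_1(z)-z\hbar e_1(w)\big)e_2(w)\\
=-\big((z\tau-w\tau^{-1})e_1(w)-w\hbar e_1(z)\big)e_2(z)\check R(z,w).
\end{multline*}
At $w=z\tau^2$ this says $e_1(z)e_2(z)T=\tau e_1(z)e_2(z)$. Hence $e_1(z)e_2(z)\check R(z,w)=(z\tau-w\tau^{-1})e_1(z)e_2(z)$, and we may cancel $z\tau-w\tau^{-1}$. The result is
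\[
(z-w)\big(e_1(w)e_2(z)T-\tau e_1(z)e_2(w)\big)=\hbar\big(e_1(z)-e_1(w)\big)\big(we_2(z)-ze_2(w)\big).
\]
Dividing by $z-w$ and taking the coefficient of $z^{-r}w^{-s}$ gives the first line of \eqref{ee}. The second line follows from \eqref{col} by the same computation, with all products reversed and $zf(z)$ in place of $e(z)$.
\end{proof}

Apply the lemma to $L$, to $D$, and so on. The $h_{i,r}$ with $r\geq1$ commute with each other, and \eqref{ae} and \eqref{De} give
\begin{equation}\label{he}
[e_{i,i+1}^{(s)},h_{j,r}]=\alpha_i(h_{j,r})e_{i,i+1}^{(s+r)},\qquad [h_{j,r},f_{i+1,i}^{(s)}]=\alpha_i(h_{j,r})f_{i+1,i}^{(s+r)},
\end{equation}
where $r\,\alpha_i(h_{j,r})=\delta_{ij}(1-q_i^{-2r})+\delta_{i+1,j}(1-q_{i+1}^{2r})$. If $q^{2r}\ne1$, the $n-1$ forms $\alpha_i$ on $\sH_r$ are independent, and they vanish on $\beta_r$ because $\zeta_{i+1}=\zeta_iq_iq_{i+1}$. If $q^{2r}=1$, they are zero. Thus their common kernel in $\sH_r$ is
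\[
\sC_r=\kk\beta_r\quad\text{if }q^{2r}\ne1,\qquad \sC_r=\sH_r\quad\text{if }q^{2r}=1.
\]
We define $\sC_r$ for $r<0$ by the same formula.

Let $\cF$, $\cA$, $\tY$, $\cE$ be the subalgebras generated by the coefficients of $f(z)$, $a(z)^{\pm1}$, $D(z)^{\pm1}$, $e(z)$, respectively. The generators $e_{1j}^{(r)}$ of $\cE$ have distinct degrees; write $x_m$ for the one of degree $m$. Put $t=q_1^2$. Taking entries in \eqref{ee}, we obtain for $m>k$
\begin{equation}\label{str}
x_mx_k-\xi_{mk}x_kx_m\in\operatorname{span}\{x_ix_j:\ k<i,j<m,\ i+j=m+k\}.
\end{equation}
Here $\xi_{mk}\in\pm q^{\mathbb Z}$, and $\xi_{mk}=t$ if $x_m$ is even and $m\equiv k\bmod n$. We also obtain $(q+q^{-1})x_m^2=0$, and hence $x_m^2=0$, if $x_m$ is odd. The opposite algebra of $\cF$ satisfies relations of the same form.

An \emph{ordered monomial} of $\cE$ is a product of generators of weakly increasing degrees in which no odd generator is repeated. For $\cF$ we reverse the order. An ordered monomial of $Y$ is defined recursively as a product of four factors: an ordered monomial of $\cF$, a monomial in $K_1^{\pm1}$ and the $h_{1,r}$, an ordered monomial of $\tY$, and an ordered monomial of $\cE$.

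The algebra $Y$ is a Hopf superalgebra with $\Delta L=L^{[1]}L^{[2]}$, where $[1]$ and $[2]$ label the two copies of $Y$, and with antipode $S(L)=L^{-1}$. It has characters $\chi_{\mathbf t}:L\mapsto\diag(t_1,\dots,t_n)$. By the Yang--Baxter equation it also has representations on $V$,
\[
\rho_w:L_1(z)\mapsto R_{12}(z,w)/(z-w),\qquad \rho^g_w:L_1(z)\mapsto\sR_{12}(z,w).
\]
For $q^2=-1$ these statements follow by specialization from part (2) of the next proposition. Explicitly,
\begin{equation}\label{rho}
\rho_w(l_{ii}(z))=1-E_{ii}+\frac{zq_i-wq_i^{-1}}{z-w}E_{ii},\qquad \rho_w(l_{ij}^{(r)})=\pm\hbar w^rE_{ji}\quad\text{if }\deg l_{ij}^{(r)}>0.
\end{equation}
Let $Y_v$ be the $q$-Yangian over $\Q(v)$ with $q=v$ an indeterminate. Let $Y_{\mathbb A}\subset Y_v$ be generated over $\mathbb A=\Q[v^{\pm1}]$ by the $l_{ij}^{(r)}$ and the $K_i^{-1}$. A \emph{test module} for $Y_v$ is a tensor product, in any order, of characters $\chi_{\mathbf t}$ with $\mathbf t\in(\Q^\times)^n$ and of modules $\rho_w$ with distinct $w\in\Q^\times$.

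PBW bases for generic $q$ are known; see \cite{LZ} and the references there. The use of tensor powers of $V$ below follows \cite{Na2}.

\begin{prop}\label{prop:pbw}
\begin{enumerate}
\item The ordered monomials form a basis of $Y$. In particular $Y\cong\cF\ot\cA\ot\tY\ot\cE$ as a vector space, and $\tY$ is the $q$-Yangian of $V'$.
\item $Y\cong\kk\ot_{\mathbb A}Y_{\mathbb A}$, where $v\mapsto q$.
\item An element of $Y_v$ that kills all test modules is zero.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{K} and \eqref{ae}--\eqref{ef}, the space $\cF\cA\tY\cE$ is stable under left multiplication by the generators, so it equals $Y$. Straightening by \eqref{str} terminates, since each step removes an inversion or lowers the sum of the squares of the degrees. By induction on $n$, the ordered monomials span $Y$. All coefficients in these steps lie in $\mathbb A$, so the ordered monomials also span $Y_{\mathbb A}$ over $\mathbb A$.

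Suppose that a nontrivial combination of ordered monomials in $Y_v$ kills all test modules. By Zariski density it kills $\rho_{w_1}\ot\dots\ot\rho_{w_k}\ot\chi_{\mathbf t}$ for indeterminate $w_a$ and $\mathbf t$. Tensoring with $\chi_{\mathbf t}$ multiplies an element of biweight $(\lambda,\mu)$ by $\mathbf t^\mu$. So we may assume that all the monomials have the same $\mu$. The powers of the $K_i$ in each monomial are then determined by its other factors.

On $\rho_{w_1}\ot\dots\ot\rho_{w_k}$ we have $L=1+O(\hbar)$. As $v\to1$, each $K_i$ tends to $1$. By \eqref{rho}, $\hbar^{-1}$ times the Gauss generator with position $(i,j)$ and mode $r$ tends to $\pm\sum_aw_a^rE_{ji}^{(a)}$, where $(a)$ indicates the tensor factor. The elements $w^rE_{ji}$ that occur form a basis of a Lie superalgebra $\mathfrak n\subset(\End V)[w]$ with $1\notin\mathfrak n$. Rescale the generators by $\hbar^{-1}$, and rescale the coefficients so that they are regular at $v=1$ and do not all vanish there. We obtain a nonzero element of $\mathrm U(\mathfrak n)$ that maps to zero in $(\Q1\oplus\mathfrak n)^{\ot k}$ for all $k$. Take $k$ equal to its filtration degree and project to $\mathfrak n^{\ot k}$. The result is a nonzero multiple of the supersymmetrization of its symbol, a contradiction.

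This proves (3) and shows that the ordered monomials are an $\mathbb A$-basis of $Y_{\mathbb A}$. The surjection $Y\to\kk\ot_{\mathbb A}Y_{\mathbb A}$ takes a spanning set to a basis, which proves (1) and (2).
\end{proof}

\begin{prop}\label{prop:tri}
Let $U^0=\kk[K_1^{\pm1},\dots,K_n^{\pm1}]$. Multiplication gives an isomorphism $Y^-\ot_{U^0}Y^+\to U$, so $U=\bigoplus_{k,m}Y_k^-Y_m^+$. If $x^+\in Y_m^+$ and $x^-\in Y_k^-$ are homogeneous for the biweight, then
\begin{equation}\label{top}
x^+x^-\in\xi\,x^-x^++\sum_{s\ge1}Y_{k-s}^-Y_{m-s}^+.
\end{equation}
Here $\xi\in\kk^\times$ depends only on the two biweights, and $\xi=1$ if one of them is zero.
\end{prop}

\begin{proof}
For $\eta\in\kk^\times$ there is a pairing $\pi_\eta:Y^+\ot Y^-\to\kk$ with $\pi_\eta(L_1^+(z),L_2^-(w))=\sR(z\eta,w)$ which satisfies, up to Koszul signs,
\[
\pi_\eta(xx',y)=\sum\pi_\eta(x,y_{(1)})\pi_\eta(x',y_{(2)}),\qquad
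\pi_\eta(x,yy')=\sum\pi_\eta(x_{(1)},y')\pi_\eta(x_{(2)},y).
\]
Indeed, these rules express all its values as entries of products of $R$-matrices. They respect the relations of $Y^\pm$ by the Yang--Baxter equation and the triangularity of $\sR$. For $q^2=-1$ we specialize from $Y_{\mathbb A}$.

Such a skew pairing defines a two-cocycle on $Y^-\ot Y^+$ \cite{DT}. Twisting the product by one cocycle on the left and by the inverse of another on the right preserves associativity. So $Y^-\ot Y^+$ is an algebra containing both factors, in which
\[
xy=\sum\pm\pi_\gamma^{-1}(x_{(1)},y_{(1)})\,y_{(2)}x_{(2)}\,\pi_{\gamma^{-1}}(x_{(3)},y_{(3)}),\qquad x\in Y^+,\ y\in Y^-.
\]
On generators this is \eqref{cross}. The elements $l_{ii}^{+(0)}l_{ii}^{-(0)}$ are central in this algebra, and setting them equal to $1$ gives $U$. This proves the first claim. The pairings vanish on elements of different degrees. Hence the terms in which $x_{(1)}$ and $x_{(3)}$ have degree zero give the leading term of \eqref{top}, and the other terms lower both degrees equally.
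\end{proof}

\section{The quantum Berezinian and the Frobenius matrix}

We obtain all central elements from their coproducts by the following lemma.

\begin{lem}\label{lem:RLL}
For every $y\in Y^+$ we have, up to Koszul signs,
\[
\sum\rho^g_{w/\gamma}(y_{(1)})\,y_{(2)}\,L^-(w)=L^-(w)\sum y_{(1)}\,\rho^g_{w\gamma}(y_{(2)}).
\]
The same holds for $L^+(w)$, with $\rho_w$ in place of both representations.
\end{lem}

\begin{proof}
Both sums are algebra homomorphisms $Y^+\to Y^+\ot(\End V)[w]$ in $y$. So it suffices to check the identities on generators, where they are \eqref{cross} and \eqref{RLL}.
\end{proof}

\begin{prop}\label{prop:ber}
We have $\Delta B(z)=B(z)\ot B(z)$ and
\begin{equation}\label{rhoB}
\rho_w(B(z))=\frac{qz-q\kappa w}{z-q^2\kappa w},\qquad \rho_w^g(B(z))=q\exp\sum_{r\ge1}c_r(w/z)^r .
\end{equation}
The element $b$ is central in $U$. For $r\ge1$, the element $\beta_r$ is central in $Y^+$ and
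\begin{equation}\label{betaL}
[\beta_r,L^-(w)]=c_r(\gamma^r-\gamma^{-r})w^rL^-(w).
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{prop:pbw}(2), it suffices to prove the coproduct formula and the first formula of \eqref{rhoB} in $Y_v$. By \eqref{K} and \eqref{he}, $B(z)$ commutes with all $e_{i,i+1}^{(s)}$ and $f_{i+1,i}^{(s)}$. On a test module, $\hbar^{-1}e_{i,i+1}^{(s)}$ tends to $\sum_a\xi_aw_a^sE_{i+1,i}^{(a)}$ as $v\to1$, where the $\xi_a\ne0$ do not depend on $s$. A similar formula holds for $f_{i+1,i}^{(s)}$. The $w_a$ are distinct and nonzero, so by the Vandermonde determinant these limits generate the full matrix algebra. The same is then true over $\Q(v)$. Hence $B(z)$ acts on each test module by a scalar series.

The vector $v_n\ot\dots\ot v_n$ is killed by $l_{ij}(z)$ for $i<j$. Therefore $h_i(z)$ acts on it as $l_{ii}(z)$, whose eigenvalue is the product of the eigenvalues on the tensor factors. So the scalar of $B(z)$ is multiplicative. On $\rho_w$ it equals
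\[
\Big(\frac{z\zeta_nq_n-wq_n^{-1}}{z\zeta_n-w}\Big)^{d_n}=\frac{qz-q\kappa w}{z-q^2\kappa w}.
\]
Thus $\Delta B(z)-B(z)\ot B(z)$ kills the product of any two test modules with disjoint sets of parameters $w_a$. By Zariski density and Proposition \ref{prop:pbw}(3) it is zero.

Passing from $\rho_w$ to $\rho_w^g$ multiplies $B(z)$ by $\prod_ig(w/z\zeta_i)^{d_i}$. The telescoping sum $(1-q^{-2r})\sum_id_i\zeta_i^{-r}=1-\kappa^r$ now gives the second formula of \eqref{rhoB}. By Lemma \ref{lem:RLL}, $B(z)$ commutes with $L^+(w)$ and
\[
B(z)L^-(w)B(z)^{-1}=\exp\Big(\sum_{r\ge1}c_r(\gamma^r-\gamma^{-r})(w/z)^r\Big)L^-(w).
\]
The constant term in $z^{-1}$ shows that $b$ is central, and taking logarithms gives \eqref{betaL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liou}]
We treat $L^+$ and may work in $Y_v$. Let $\Omega$ be the left side and let $\mathfrak z=B(z\kappa)B(z\kappa q^2)^{-1}$. Then
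\[
\Delta\Omega=L^{[2]}(z\kappa)^{st}\,\Omega^{[1]}\,\big(L^{[2]}(z)^{-1}\big)^{st},\qquad \Delta\mathfrak z=\mathfrak z\ot\mathfrak z .
\]
So if $\Omega=\mathfrak z\Gamma$ holds on two modules, it holds on their tensor product. It is clear on characters. By Proposition \ref{prop:pbw}(3) it remains to check it on $\rho_w$, where $\mathfrak z$ acts as $\psi(w/z)^{-1}$ by \eqref{rhoB}. In view of \eqref{Rprop}, we need
\[
R_q(z\kappa,w)^{st_1}\,\Gamma_1\,R_{q^{-1}}(z,w)^{st_1}=(z\kappa-w)(z-w)\Gamma_1 .
\]
This is clear on $v_i\ot v_j$ for $i\ne j$. On the span of the $v_i\ot v_i$, the elements $d_i(-1)^{\bar i\bar j}E_{ji}\ot E_{ji}$ are matrix units. With respect to them, the $(j,i)$ entry of $R_q(z,w)^{st_1}$ is $(q_i-q_i^{-1})z$ for $j>i$, $zq_i-wq_i^{-1}$ for $j=i$, and $(q_i-q_i^{-1})w$ for $j<i$.

Put $\eta_k=(q_1\cdots q_k)^{-2}$, so that $\eta_0=1$, $\eta_n=\kappa$ and $(q\zeta_k)^{-1}=\eta_{k-1}q_k^{-1}=\eta_kq_k$. The $(j,k)$ entry of $q^{-1}R_q(z\kappa,w)^{st_1}\Gamma_1$ is $z\kappa(\eta_{k-1}-\eta_k)$ for $k<j$, $z\kappa\eta_{j-1}-w\eta_j$ for $k=j$, and $w(\eta_{k-1}-\eta_k)$ for $k>j$. The sums over $k<i$ and $k>i$ in the $(j,i)$ entry of the product therefore telescope, and give $\delta_{ij}(z\kappa-w)(z-w)\zeta_i^{-1}$ as required.

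Since $\mathfrak z$ is central in $Y$, the identity is equivalent to $(L(z)^{-1})^{st}\Gamma^{-1}L(z\kappa)^{st}=\mathfrak z\Gamma^{-1}$. Lemma \ref{lem:theta} turns this form for $U'$ into the theorem for $L^-$.
\end{proof}

For the standard parity, $\Gamma$ is proportional to the inverse of the diagonal matrix printed in \cite{JLZ}. With the $R$-matrix \eqref{R}, this choice is forced by the constant terms.

We next record how $h_{1,r}$ acts on $\cE$. Let $r\ge1$ and $q^{2r}\ne1$. By \eqref{ae}, a nonzero multiple $\partial_r$ of $\ad h_{1,r}$ sends each $x_m$ to $x_{m+nr}$. Let $\cE_{<k}$ be the subalgebra generated by the $x_m$ with $m<k$. By \eqref{str}, it is spanned by the ordered monomials in these generators. If $u'x_k^m$ is an ordered monomial with $u'\in\cE_{<k}$ and $m\ge0$, then \eqref{str} gives
\begin{equation}\label{partial}
\partial_r(u'x_k^m)\equiv(1+t+\dots+t^{m-1})\,u'x_k^{m-1}x_{k+nr}\pmod{\cE_{<k+nr}}.
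\end{equation}
The coefficient is nonzero for $0<m<\ell$.

In the next two propositions $\ell<\infty$. For a matrix $X(z)$, let $\Fr X$ be the matrix built from $X$ as in \eqref{frob}, so that $\cL=\Fr L$. The following is a super version of Tarasov's result \cite{Ta}.

\begin{prop}\label{prop:frob}
We have $\Delta\cL_{ij}(z)=\sum_k\cL_{ik}(z)\ot\cL_{kj}(z)$.
\end{prop}

\begin{proof}
We may assume $\bar i=\bar j$. We compute in $Y_v$ and specialize at the end. Put $\tau=\tau_i=\tau_j$, $z_k=z\tau^{2k-2}$, $u=E_{ii}L$ and $u'=LE_{jj}$, and let
\[
X=\big(u_1(z_\ell)\cdots u_\ell(z_1)\big)^{[1]},\qquad W(y_1,\dots,y_\ell)=\big(u_1'(y_1)\cdots u_\ell'(y_\ell)\big)^{[2]}.
\]
Then $\Delta\big(l_{ij}(z_\ell)\cdots l_{ij}(z_1)\big)\ot E_{ij}^{\ot\ell}=XW(z_\ell,\dots,z_1)$. Write $T_a$ for $T$ acting in the legs $a$ and $a+1$.

Setting $w=z\tau^2$ in \eqref{row} gives $XT_a=\tau X$ for all $a$. By \eqref{col}, it follows that $XW(y_1,\dots,y_\ell)$ is symmetric in the $y_a$. So we may replace $W(z_\ell,\dots,z_1)$ by $W=W(z_1,\dots,z_\ell)$. Setting $w=z\tau^2$ in \eqref{col} gives $T_aW=\tau W$.

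Let $\Pi_{\mathbf k}$ be the projector onto $v_{k_1}\ot\dots\ot v_{k_\ell}$. If $k_a<k_{a+1}$ and $\mathbf k'$ is obtained from $\mathbf k$ by exchanging these two entries, then $\Pi_{\mathbf k'}=T_a\Pi_{\mathbf k}T_a$ by \eqref{R}. Hence $X\Pi_{\mathbf k'}W=\tau^2X\Pi_{\mathbf k}W$, and
\[
XW=\sum_{k_1\le\dots\le k_\ell}\binom{\ell}{m_1,\dots,m_n}_{\tau^2}X\Pi_{\mathbf k}W,
\]
where $m_k$ is the multiplicity of $k$ in $\mathbf k$. If $\mathbf k=(k,\dots,k)$ with $\bar k\ne\bar i$, then $(\tau_k-\tau)X\Pi_{\mathbf k}=0$, so this term is zero. All terms have coefficients in $Y_{\mathbb A}\ot Y_{\mathbb A}$. When $v\mapsto q$, the element $\tau^2$ becomes a primitive $\ell$-th root of unity, and the Gaussian multinomial coefficient vanishes unless $\mathbf k$ is constant. The remaining terms give the claim.
\end{proof}

Let $\cZ_0\subset Y$ be generated by the coefficients of $\cL(z)$ and the $K_i^{-\ell}$. Since $\ell\ge2$, \eqref{rho} gives $\rho_w(\cL_{ij}(z))=\delta_{ij}\rho_w(K_i^\ell)$. Fix $k$ and $m$, and let $\phi^\pm$ be the automorphisms of $Y[w]$ defined by
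\[
\phi^+(l_{ij}(z))=q_k^{-\delta_{ik}}q_m^{\delta_{jm}}\,l_{ij}(z),\qquad
\phi^-(l_{ij}(z))=\frac{g(w\gamma/z)}{g(w/\gamma z)}\,\phi^+(l_{ij}(z)).
\]
Lemma \ref{lem:RLL} and Proposition \ref{prop:frob} give the following relation for the generators of $\cZ_0$, and hence for all its elements:
\begin{equation}\label{Z0}
y\,l_{km}^\pm(w)=l_{km}^\pm(w)\,\phi^\pm(y),\qquad y\in\cZ_0 .
\end{equation}
In particular $\cZ_0$ commutes with the elements of $Y$ of biweight zero, such as the $h_{i,r}$ with $r\ge1$.

\begin{prop}\label{prop:powers}
The algebra $\cZ_0$ contains $h_{i,r}$ for all $r\ge1$ divisible by $\ell$, and it contains $x^\ell$ for every even root vector $x$ of $Y$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:frob} we have $S(\cL)=\cL^{-1}$, that is, $\Fr(L^{-1})=(\Fr L)^{-1}$. The same holds for $D$. Since $D^{-1}$ is the lower right block of $L^{-1}$, the matrix $\Fr D$ is the inverse of the lower right block of $\cL^{-1}$. So its coefficients lie in $\cZ_0$. By induction on $n$, it remains to treat the first row and column. The claim for $h_{1,r}$ follows from $\cL_{11}(z)=K_1^\ell\exp\big(\ell\sum_{\ell\mid r}h_{1,r}z^{-r}\big)$.

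Let $j>1$ and $\bar j=\bar1$. In this proof write $e^{(s)}$ for $e_{1j}^{(s)}$. At $w=zt$, \eqref{ae2} gives $a(z)^{-1}e_{1j}(zt)a(z)=q_1e_{1j}(z)$. Therefore
\[
\cL_{1j}(z)=l_{1j}(zt^{\ell-1})\cdots l_{1j}(zt)\,l_{1j}(z)=q_1^{\ell(\ell-1)/2}\,\cL_{11}(z)\,e_{1j}(z)^\ell .
\]
So the coefficient $y$ of $z^{-s\ell}$ in $e_{1j}(z)^\ell$ lies in $\cZ_0$, and $\partial_1y=0$. By \eqref{ee},
\begin{equation}\label{HL}
e^{(r)}e^{(r')}=t\,e^{(r')}e^{(r)}+(t-1)\sum_{r'<k<r}e^{(k)}e^{(r+r'-k)},\qquad r>r'.
\end{equation}
Hence $y$ is a combination of ordered monomials $e^{(r_1)}\cdots e^{(r_\ell)}$ with $r_1+\dots+r_\ell=s\ell$. Suppose that the largest index occurring in them exceeds $s$. Then its multiplicity in each monomial is less than $\ell$, and \eqref{partial} gives $\partial_1y\ne0$. So $y$ is a multiple of $(e^{(s)})^\ell$.

It remains to show that $y\ne0$. By Proposition \ref{prop:pbw}, the relations \eqref{HL} are defining relations among the $e^{(r)}$. They are respected by the assignment
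\[
e^{(r_1)}\cdots e^{(r_\ell)}\mapsto t^{-r_2-2r_3-\dots-(\ell-1)r_\ell},
\]
which therefore defines a linear form. It takes $e_{1j}(z)^\ell$ to $\prod_{k=0}^{\ell-1}(1-t^{-k}z^{-1})^{-1}=(1-z^{-\ell})^{-1}$, so it takes $y$ to $1$. The first column is treated in the same way, with products reversed and $zf_{j1}(z)$ in place of $e_{1j}(z)$.
\end{proof}

We collect the results of this section. Here $\ell$ may again be infinite.

\begin{cor}\label{cor:comm}
\begin{enumerate}
\item A Frobenius monomial $u$ of biweight $(\lambda,\mu)$ satisfies
\[
u\,l_{km}^\pm(w)=q_k^{-\lambda_k}q_m^{\mu_m}\,l_{km}^\pm(w)\,u .
\]
\item Let $\pm r>0$. Then $\sC_r$ is central in $Y^\pm$. There is a linear form $\omega_r$ on $\sC_r$ with kernel $\sZ_r$ such that $[y,L^\mp(w)]=\omega_r(y)w^rL^\mp(w)$ for $y\in\sC_r$.
\item The space $\sC_r$ commutes with all root vectors, with the $K_i$, and with the $h_{i,s}$ for $s\ne-r$.
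\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{lem:theta} it suffices to consider elements of $Y^+$. Multiplying $L(z)$ by a scalar series does not change the root vectors, so $\phi^+$ and $\phi^-$ agree on them. Part (1) now follows from \eqref{K}, \eqref{Z0} and Proposition \ref{prop:powers}.

If $q^{2r}\ne1$, part (2) is Proposition \ref{prop:ber}. If $q^{2r}=1$, it follows from \eqref{Z0} and Proposition \ref{prop:powers}, because $\phi^+(h_{i,r})=h_{i,r}$ and $\phi^-(h_{i,r})=h_{i,r}+g_r(\gamma^r-\gamma^{-r})w^r$.

By (2), $\ad y$ acts on $Y^-$ as an infinitesimal multiplication of $L^-(w)$ by a scalar series. It therefore kills the root vectors and sends $h_i^-(w)$ to $\omega_r(y)w^rh_i^-(w)$. This gives (3).
\end{proof}

\section{The center of $\Uq$}

We first work in $Y$. As in the classical argument for current superalgebras used in \cite{G}, we commute with a loop Cartan element and follow the largest mode.

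\begin{prop}\label{prop:cent}
Fix $r\ge1$ with $q^{2r}\ne1$. The centralizer of $h_{1,r},\dots,h_{n,r}$ in $Y$ is spanned by the products $u\varphi$, where $u\in Y$ is a Frobenius monomial and $\varphi$ is a polynomial in the $h_{i,s}$ with $s\ge1$.
\end{prop}

\begin{proof}
These products lie in the centralizer by Corollary \ref{cor:comm}(1). Let $\cE_0\subset\cE$ and $\cF_0\subset\cF$ be generated by the $\ell$-th powers of the even generators; both equal $\kk$ if $\ell=\infty$. These powers commute up to sign with every Gauss generator. Call an ordered monomial of $\cE$ \emph{restricted} if all its exponents are less than $\ell$, and put $Q=\cF\cA\tY\cE_0$. By Proposition \ref{prop:pbw}, each $y\in Y$ is uniquely a sum $\sum_uy_uu$ over restricted monomials $u$, with $y_u\in Q$. The space $Q$ is stable under $\ad h_{1,r}$.

Suppose that $y$ commutes with $h_{1,r}$ and that $y_u\ne0$ for some $u\ne1$. Let $x_k$ be the generator of largest degree that occurs in a monomial $u$ with $y_u\ne0$. Write each such monomial as $u=u'x_k^{m(u)}$ with $u'\in\cE_{<k}$. By \eqref{partial},
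\[
0=\partial_ry\equiv\sum_{m(u)>0}(1+t+\dots+t^{m(u)-1})\,y_u\,u'x_k^{m(u)-1}x_{k+nr}\pmod{Q\,\cE_{<k+nr}}.
\]
The monomials $u'x_k^{m(u)-1}x_{k+nr}$ are restricted and distinct, and the scalars are nonzero. On the other hand, $Q\,\cE_{<k+nr}$ involves only restricted monomials without $x_{k+nr}$. This is a contradiction, so $y\in Q$.

The same argument for $\cF$, with products reversed, gives $y\in\cF_0\cA\tY\cE_0$. The elements $h_{2,r},\dots,h_{n,r}$ lie in $\tY$ and commute with $\cF_0$, $\cA$ and $\cE_0$. Hence they commute with the components of $y$ in $\tY$, and we conclude by induction on $n$.
\end{proof}

Let $\cZ^\pm\subset Y^\pm$ be the subalgebra spanned by the products $u\varphi$, where $u\in Y^\pm$ is a Frobenius monomial and $\varphi\in\Sym\big(\bigoplus_{r>0}\sC_{\pm r}\big)$. Put $\mathsf e_i=e_{i,i+1}^{+(0)}$ and $\mathsf f_i=f_{i+1,i}^{-(0)}$.

We shall twice use the following fact. Suppose that $\partial^{(1)},\partial^{(2)},\dots$ are derivations of a symmetric algebra given by linear forms on the space of generators, and that $\exp(\sum_rw^r\partial^{(r)})\varphi=\varphi$. Taking the logarithm of this operator shows that every $\partial^{(r)}$ kills $\varphi$. So $\varphi$ lies in the symmetric algebra of the common kernel of the forms.

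\begin{prop}\label{prop:Y}
Let $y\in Y^+$ commute with $h_{1,r},\dots,h_{n,r}$ for some $r\geq1$ with $q^{2r}\ne1$. If $\mathsf e_iy\in\kk^\times y\,\mathsf e_i$ for all $i<n$, then $y\in\cZ^+$.
\end{prop}

\begin{proof}
Write $y=\sum_uu\varphi_u$ as in Proposition \ref{prop:cent}, with distinct $u$. Each $u$ commutes with $\mathsf e_i$ up to a nonzero scalar. By \eqref{he},
\[
\mathsf e_i\varphi_u=\sum_{s\ge0}\varphi_{u,s}\,e_{i,i+1}^{(s)},\qquad\text{where}\quad \sum_s\varphi_{u,s}w^s=\exp\Big(\sum_{m\ge1}w^m\partial^{(m)}\Big)\varphi_u
\]
and $\partial^{(m)}$ is the derivation given by the form $\alpha_i$ on $\sH_m$. Let $\varphi$ be a monomial in the $h_{j,m}$. Then $u\varphi\,e_{i,i+1}^{(s)}$ is a nonzero multiple of an ordered monomial, and this monomial determines $u$, $\varphi$ and $s$. So the hypothesis forces $\varphi_{u,s}=0$ for $s>0$. This holds for every $i$, and the common kernel of the $\alpha_i$ in $\sH_m$ is $\sC_m$. Hence $\varphi_u\in\Sym\big(\bigoplus_{m>0}\sC_m\big)$.
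\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $r$ choose a basis of $\sH_r$ adapted to $\sZ_r\subset\sC_r\subset\sH_r$. The $h_{i,r}$ with $r>0$ commute with each other, and $h_{i,r}$ commutes with all Gauss generators whose indices exceed $i$. So in the ordered monomials of $Y^+$ we may collect all diagonal factors in the middle and use these bases. With Lemma \ref{lem:theta} and Proposition \ref{prop:tri}, this gives a basis of $U$. Each of $Y^-\cZ^+$, $\cZ^-Y^+$ and $\cZ^-\cZ^+$ is spanned by a subset of this basis, and the third space is the intersection of the first two. The elements listed in the theorem are nonzero multiples of distinct basis vectors. They are even, and they are central by Corollary \ref{cor:comm}.

\emph{Step 1.} Let $y\in U$ be homogeneous for the parity and the $\mathbb Z$-grading. Suppose that $y$ commutes with the $h_{i,r}$ for all sufficiently large $|r|$, and that it commutes, or supercommutes, with all $\mathsf e_i$ and $\mathsf f_i$. We claim that $y\in\cZ^-\cZ^+$.

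Let $y'\in Y_k^-Y_m^+$ be the nonzero component of $y$ with the largest $k$. Since $m-k$ is fixed, it also has the largest $m$. Write $y'=\sum_uu\,y_u$, where $y_u\in Y_m^+$ and $u$ runs over the basis monomials of $Y_k^-$ that contain no $K_i^{\pm1}$. Let $x$ be $\mathsf e_i$, or $h_{i,r}$ with $r$ large. By \eqref{top}, the component of $xy\mp yx$ with $Y^-$-degree $k$ is
\[
\sum_uu\,(\xi_u\,xy_u\mp y_ux),
\]
where $\xi_u\ne0$, and $\xi_u=1$ for $x=h_{i,r}$. So each $y_u$ satisfies the hypotheses of Proposition \ref{prop:Y}, and $y'\in Y^-\cZ^+$. Applying $\theta$ gives $y'\in\cZ^-Y^+$ as well. Hence $y'\in\cZ^-\cZ^+$. In particular $y'$ is even, and so is $y$.

By Corollary \ref{cor:comm}, $y'$ commutes with the $h_{i,r}$ for large $|r|$, and each basis vector of $\cZ^-\cZ^+$ commutes with $\mathsf e_i$ up to a scalar. Thus $[\mathsf e_i,y']$ lies in $Y_k^-Y_{m+1}^+$. It is therefore the component of $[\mathsf e_i,y]=0$ in this space, and so it vanishes. Similarly $[\mathsf f_i,y']=0$. So $y-y'$ satisfies the same hypotheses as $y$, and the claim follows by induction on $k$.

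\emph{Step 2.} Let $y$ be central in either sense. Its homogeneous components are central. By Step 1, $y$ is even and $y=\sum_uu\varphi_u$, where the $u$ are distinct Frobenius monomials and
\[
0\ne\varphi_u\in\Sym\Big(\bigoplus_{r<0}\sC_r\Big)\Sym\Big(\bigoplus_{r>0}\sC_r\Big).
\]
Let $(\lambda,\mu)$ be the biweight of $u$. Commuting $y$ with $K_i$ and using Corollary \ref{cor:comm}, we get $q_i^{\lambda_i}=q_i^{\mu_i}$ for all $i$ and all $u$. The same corollary then gives
\[
y\,l_{11}^-(w)=l_{11}^-(w)\sum_uu\,\exp\Big(\sum_{r>0}w^r\partial^{(r)}\Big)\varphi_u,
\]
where $\partial^{(r)}$ is the derivation of the second factor of $\varphi_u$ given by $\omega_r$. The series $l_{11}^-(w)$ is invertible, so the exponential fixes each $\varphi_u$. Hence the second factor involves only the $\sZ_r$. Using $l_{11}^+(w)$ in the same way, we obtain $\varphi_u\in\Sym\big(\bigoplus_{r\ne0}\sZ_r\big)$. In particular each $\varphi_u$ is central.

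Finally, $\mathsf e_i=K_i^{-1}l_{i,i+1}^{+(0)}$, so $u\,\mathsf e_i=q_i^{-\lambda_i}q_{i+1}^{\mu_{i+1}}\mathsf e_iu$. The elements $u\varphi_u\mathsf e_i$ are linearly independent, as in the proof of Proposition \ref{prop:Y}. So $[\mathsf e_i,y]=0$ gives $q_i^{\lambda_i}=q_{i+1}^{\mu_{i+1}}$ for all $i<n$. Thus every $u$ is balanced.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:generic} and \ref{cor:odd}]
If $q$ is not a root of unity, then $K_1^{\nu_1}\cdots K_n^{\nu_n}$ is balanced exactly when $d_i\nu_i$ does not depend on $i$, that is, when it is a power of $b$. In case (1) of Corollary \ref{cor:generic} we have $\sZ_r=\kk\beta_r$ for all $r$. The coefficients of $b^{\mp1}B^\pm(z)$ and the $\beta_{\pm r}$ are related by an invertible triangular change of variables. In case (2) we have $c_r=(q^{2r}-1)/r\ne0$ for every $g$.

If $q$ has odd order $\ell$, a Frobenius monomial is balanced exactly when the $d_i\nu_i$ are all congruent modulo $\ell$. This gives the first assertion of Corollary \ref{cor:odd}. If moreover $\gamma^2=1$, the coefficients of $B^\pm(z)$ and $\cL^\pm(z)$ are central by Proposition \ref{prop:ber}, \eqref{Z0} and Lemma \ref{lem:theta}. They generate the center by Proposition \ref{prop:powers}.
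\end{proof}

\begin{remark}
In \cite{JLZ} the ground field is $\mathbb C(q)$ and $q^c$ is a central generator. Proposition \ref{prop:tri} holds with the same proof over $\kk[\gamma^{\pm1}]$, where $\gamma$ is an indeterminate. The center over this ring is the intersection of the algebra with its center over $\kk(\gamma)$, which is spanned by part of a basis. So for $M\ne N$ and the crossing symmetric normalization, the center is
\[
\mathbb C(q)[q^{\pm c},b^{\pm1}]\ot\mathbb C(q)[\beta_r:r\ne0].
\]
For $M=N$ it is $\mathbb C(q)[q^{\pm c},b^{\pm1}]$.
\end{remark}

\begin{remark}
Proposition \ref{prop:Y} and the computations with $K_i$ and $\mathsf e_i$ in Step 2 also give the center of the $q$-Yangian $Y^\pm$. For all $M$, $N$ and $q^2\ne1$, it is spanned by the products of the balanced Frobenius monomials of $Y^\pm$ with the elements of $\Sym\big(\bigoplus_{r>0}\sC_{\pm r}\big)$.
\end{remark}

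\end{document}
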